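# Airy asymptotics of extreme zeros are equivalent to Tracy–Widom universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an arbitrary sequence of measures on the real line, we prove that three forms of soft-edge behaviour are equivalent when they hold across the critical window of degrees: convergence of the largest zeros of the orthogonal polynomials to the Airy zeros, convergence of the Christoffel–Darboux kernel to the Airy kernel with no zero escaping to the right, and convergence of the orthogonal polynomial ensemble to the Airy point process. No regularity, absolute continuity or determinacy is assumed. For monotone recurrence coefficients we obtain an explicit necessary and sufficient condition. As consequences, we prove Krasikov's conjecture on extreme zeros with the sharp constant, the Tracy–Widom law for every orthogonality measure of his recurrences, and a sharp stability theorem for edge universality.

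## 1. Introduction

Let $\mu$ be a probability measure on $\mathbb R$ with finite moments. Its orthonormal polynomials satisfy
$$xp_k=a_{k+1}p_{k+1}+b_kp_k+a_kp_{k-1},\qquad a_0=0,\quad a_k>0\ (k\ge1).$$
The zeros $x_1^k>\dots>x_k^k$ of $p_k$ are the eigenvalues of the $k\times k$ Jacobi matrix $J_k$. Let $\Pi_k\subset L^2(\mu)$ be the space of polynomials of degree less than $k$, with reproducing kernel
$$K_k(z,w)=\sum_{i<k}p_i(z)p_i(w)=a_k\frac{p_k(z)p_{k-1}(w)-p_{k-1}(z)p_k(w)}{z-w}.$$
The *orthogonal polynomial ensemble* $\lambda_1^k>\dots>\lambda_k^k$ has law proportional to $\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_i d\mu(\lambda_i)$. It is determinantal with kernel $K_k$.

Let $0>\alpha_1>\alpha_2>\cdots$ be the zeros of the Airy function, and put
$$\mathbb A_t(z,w)=\int_{-\infty}^t \mathrm{Ai}(z-s)\mathrm{Ai}(w-s)\,ds=\frac{\mathrm{Ai}(z-t)\mathrm{Ai}'(w-t)-\mathrm{Ai}'(z-t)\mathrm{Ai}(w-t)}{z-w}.$$
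The *Airy point process* $\xi_1>\xi_2>\cdots$ is determinantal with kernel $\mathbb A_0$. The law of $\xi_1$ is the Tracy–Widom distribution [TW].

### Previous results

*Zeros from the recurrence.* Máté, Nevai and Totik [MNT] proved Airy asymptotics for the largest zeros when $b_k=0$ and $a_k=ck^r(1+o(k^{-2/3}))$. Krasikov [K] used Turán inequalities for monotone coefficients to bound the largest zero from above when $a_k\approx k^r$ and $b_k\approx\gamma k^s$. He conjectured that the second term of his bound has the correct order. For coefficients with full asymptotic expansions there is also a turning point theory [WW, DIW].

*Edge universality.* Convergence to the Airy kernel is known under hypotheses on the weight. Examples are analytic weights [DKMVZ, DG] and classes of discrete weights [BKMM]. Pastur and Shcherbina [PS] used recurrence asymptotics to prove it for matrix models. Levin and Lubinsky [LL] reduced it to a diagonal limit, for weights whose equilibrium measures satisfy suitable hypotheses. See the survey [Lu]. Assuming only slowly varying recurrence coefficients, Liu [Li] proved central limit theorems at the soft edge on scales $N^{-\beta}$ with $\beta<2/3$. The Tracy–Widom scale is $\beta=2/3$.

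*Characterizations.* Eichinger, Lukić and Woracek [ELW] found necessary and sufficient conditions for universality at a fixed point of a fixed measure. Their theorem covers the bulk and the hard edge, but its limit kernels do not include the Airy kernel. In the bulk, Breuer [Br] related kernel limits to limits of Jacobi matrices, and Breuer, Last and Simon [BLS] studied stability under perturbation of the coefficients.

### New results

Let $\mu=\mu_N$ depend on a parameter $N\to\infty$, which we usually suppress. We assume that an affine change of variable has placed the edge at $0$, on unit scale.

A *clock* is a sequence of nondecreasing functions $n=n_N:\mathbb R\to\mathbb N$ with $n(t)\to\infty$ for every $t$. Finitely supported measures are allowed if, for each $t$, they eventually have more than $n(t)$ atoms. For the Hermite case $a_k=\sqrt k$, the variable is $N^{1/6}(x-2\sqrt N)$ and $n(t)\approx N+tN^{1/3}$.

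A *gauge* is a sequence of functions $g=g_N$ which, on each disc centred at $0$, are eventually holomorphic, zero-free and real on the real axis.

**Theorem 1.** *For any sequence of measures and any clock, the following are equivalent.*

**(Z)** *For all $t\in\mathbb R$ and $j\geq1$, $\;x_j^{n(t)}\to\alpha_j+t$.*

**(K)** *There is a gauge $g$ such that, for all $t$,*
$$g(z)g(w)K_{n(t)}(z,w)\to\mathbb A_t(z,w)\quad\text{locally uniformly in }\mathbb C^2,$$
*and $\limsup_N x_1^{n(t)}<\infty$.*

**(P)** *For all $t$ and $j$, $\;(\lambda_1^{n(t)},\dots,\lambda_j^{n(t)})\to(\xi_1+t,\dots,\xi_j+t)$ in distribution.*

*When these hold, $g^{-2}\mu$ converges vaguely to Lebesgue measure.*

One value of $t$ is not enough. The Gauss quadrature measure with $n+1$ nodes has the same $p_n$ and $K_n$ as $\mu$, but its $\lambda_1^n$ takes only two values.

To state a criterion in terms of the coefficients, put
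$$e_k=b_k+a_k+a_{k+1},\qquad \ell=\sqrt{a_{n(0)}},\qquad u_k=(k-n(0))/\ell .$$
Consider two conditions.

**(R)** $\ell\to\infty$, and $n(t)=n(0)+(t+o(1))\ell$ for each $t$. Moreover $a_k/\ell^2\to1$ and $e_k-u_k\to0$, uniformly for bounded $u_k$.

**(C)** $\displaystyle\lim_{L\to\infty}\limsup_{N\to\infty}\max_{u_k\le -L}e_k=-\infty$.

**Theorem 2.** *(a) Conditions (R) and (C) together imply (Z), (K) and (P).*

*(b) If $a_k$ and $b_k$ are nondecreasing in $k$, then each of (Z), (K), (P) is equivalent to (R).*

The next two corollaries are stated in the original, unscaled variable.

**Corollary 3.** *Let $r>0$, $0\le s<r+1$, $\gamma\in\mathbb R$ and $\rho=\frac23\min\{1,r-s+1\}$. Suppose*
$$a_k=k^r+o(k^{r-\rho}),\qquad b_k=\gamma k^s+o(k^{r-\rho}).$$
*Let $d$ be $2r$, $(2+\gamma)r$ or $\gamma s$ according as $s<r$, $s=r$ or $s>r$, and assume $d>0$. Put $E_N=2N^r+\gamma N^s$ and $\sigma_N=d^{2/3}N^{r-\rho}$. Then, for each $j$,*
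$$x_j^N=E_N+(\alpha_j+o(1))\sigma_N .$$
*For every orthogonality measure, the variables $(\lambda_j^N-E_N)/\sigma_N$ converge jointly in distribution to the $\xi_j$.*

This proves Krasikov's conjecture. It replaces his constant $2^{-4/3}\approx0.397$ by the exact value $|\alpha_1|\approx2.338$, and removes his assumption $r\ge1$ and his upper bound on $\gamma$. Replacing $\gamma$ by $-\gamma$ gives the smallest zeros whenever the resulting $d$ is positive.

The last assertion includes singular measures. For example, $a_k=k^2$, $b_k=0$ gives an indeterminate moment problem, which has both discrete and singular continuous solutions [BC]. All its solutions obey the Tracy–Widom law.

**Corollary 4.** *Let $a,b$ be continuous on $[0,1+\eta]$ for some $\eta>0$, and $C^1$ near $1$, with $a(1)>0$. Suppose $E=b+2a$ satisfies $E'(1)>0$ and $E<E(1)$ on $[0,1)$. Suppose the coefficients $a_k$ $(k\ge1)$ and $b_k$ of $\mu_N$ differ from $a(k/N)$ and $b(k/N)$ by $o(1)$ uniformly for $k/N\le1+\eta$, and by $o(N^{-2/3})$ uniformly for $k/N$ near $1$. Then the conclusions of Corollary 3 hold with $E_N=E(1)$ and $\sigma_N=a(1)^{1/3}(E'(1)/N)^{2/3}$.*

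**Corollary 5.** *Suppose $\mu_N$ satisfies (P), and the coefficients of $\tilde\mu_N$ satisfy $\max_{k\le n(t)}(|\tilde a_k-a_k|+|\tilde b_k-b_k|)\to0$ for every $t$. Then $\tilde\mu_N$ satisfies (P).*

In the usual random matrix normalization, this allows arbitrary perturbations of size $o(N^{-2/3})$. The order is sharp, as a common shift of all the $b_k$ shows.

To my knowledge, neither implication between (Z) and (P) was known, nor was Theorem 2(b). The step from (R) and (C) to (Z) is a standard variational argument, in the style of [RRV]. The main new ingredient is an almost conserved quantity attached to each zero (Section 2).

### Standard facts

The zeros of consecutive polynomials interlace. With the convention $x_k^{k-1}=-\infty$,
$$H_k(z):=\Big(\log\frac{p_k}{p_{k-1}}\Big)'(z)=\sum_{j=1}^k\int_{x_j^{k-1}}^{x_j^k}\frac{dx}{(z-x)^2}.\tag{1}$$

The function $\mathrm{Ai}$ has $\frac2{3\pi}x^{3/2}+O(1)$ zeros in $[-x,0]$. Its Hadamard factorization gives constants $C_M>0$ and $\beta_M\in\mathbb R$ such that, locally uniformly,
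$$\mathrm{Ai}(z)=\lim_{M\to\infty}C_Me^{\beta_Mz}\prod_{j\le M}(z-\alpha_j).$$
Hence $\Phi(z):=-(\mathrm{Ai}'/\mathrm{Ai})'(z)=\sum_j(z-\alpha_j)^{-2}$.

The transform $\hat\varphi(x)=\int \mathrm{Ai}(x-s)\varphi(s)\,ds$ is unitary on $L^2(\mathbb R)$. It turns the operator $\varphi\mapsto\varphi''+s\varphi$ into multiplication by $x$. This operator is essentially self-adjoint on $C_c^\infty(\mathbb R)$; see [Bo, Appendix].

For a determinantal process with a Hermitian kernel, the number of points in a set of finite expected count is distributed as a sum of independent Bernoulli variables [HKPV].

## 2. From zeros to the kernel: (Z) implies (K)

Assume (Z). A *window* is a set $W(s,t)=\{k:n(s)<k\le n(t)\}$ with fixed $s<t$. Error terms in this section are uniform for $k$ in any given window and $z$ in any given compact set, with $j$ fixed.

Put $\tau_k=x_1^k-\alpha_1$ and $\delta_j^k=x_j^k-x_j^{k-1}>0$. Since $x_j^k$ increases with $k$, applying (Z) on a fine grid of times gives
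$$x_j^k=\alpha_j+\tau_k+o(1),\qquad\delta_j^k=o(1),\qquad\sum_{k\in W(s,t)}\delta_j^k\to t-s.\tag{2}$$

**Step 1: separating the distant zeros.** Choose $M=M_N\to\infty$ so slowly that
$$\pi_k(z):=C_Me^{\beta_M(z-\tau_k)}\prod_{j\le M}(z-x_j^k)=\mathrm{Ai}(z-\tau_k)+o(1).$$
Write $p_k=\pi_k\omega_k$. The zeros of $\omega_k$ tend uniformly to $-\infty$, and $\omega_k$ is positive to their right.

The logarithmic derivative of $\omega_k/\omega_{k-1}$ is the part $j>M$ of (1). Let $\varepsilon_k>0$ be its value at $0$. On the intervals involved, $(z-x)^{-2}=x^{-2}(1+o(1))$. Therefore
$$\frac{\omega_k(z)}{\omega_{k-1}(z)}=\frac{\omega_k(0)}{\omega_{k-1}(0)}\exp\big((z+o(1))\varepsilon_k\big).\tag{3}$$
At this stage we have no bound on $\varepsilon_k$.

**Step 2: an almost conserved quantity.** Fix $j$ and define
$$\Gamma_j^k=a_k\,\omega_k(0)\,\omega_{k-1}(0)\,\delta_j^k,\qquad U_k(z)=\frac{\pi_k(z)}{z-x_j^k}\cdot\frac{\pi_{k-1}(z)}{z-x_j^{k-1}}.$$
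At $x=x_j^k$ the recurrence reads $a_{k+1}p_{k+1}(x)=-a_kp_{k-1}(x)$. Multiply this by $\pi_k'(x)\omega_k(0)$ and use (3) to get
$$\Gamma_j^{k+1}U_{k+1}(x_j^k)=\Gamma_j^kU_k(x_j^k)\exp\big(-(x_j^k+o(1))(\varepsilon_k+\varepsilon_{k+1})\big).$$
On $[x_j^{k-1},x_j^k]$ we have
$$U_k=\mathrm{Ai}'(\alpha_j)^2+o(1),\qquad U_k'=\mathrm{Ai}'(\alpha_j)\mathrm{Ai}''(\alpha_j)+o(1)=o(1),$$
because $\mathrm{Ai}''(\alpha_j)=\alpha_j\mathrm{Ai}(\alpha_j)=0$. Hence $\log U_k(x_j^k)-\log U_k(x_j^{k-1})=o(\delta_j^k)$. By (2), these errors sum to $o(1)$. Telescoping gives, for $k<l$ in a window,
$$\log\frac{\Gamma_j^l}{\Gamma_j^k}=o(1)-\sum_{i=k}^{l-1}(\alpha_j+\tau_i+o(1))(\varepsilon_i+\varepsilon_{i+1}).\tag{4}$$

**Step 3: controlling the distant zeros.** Subtract (4) for $j=1$ from (4) for $j=2$:
$$\log\frac{\delta_2^l}{\delta_1^l}-\log\frac{\delta_2^k}{\delta_1^k}=o(1)+(\alpha_1-\alpha_2+o(1))\sum_{i=k}^{l-1}(\varepsilon_i+\varepsilon_{i+1}).$$
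Fix $T>0$. By the last limit in (2), we can choose $k\in W(-T-1,-T)$ with $\delta_2^k/\delta_1^k\ge1-o(1)$, and $l\in W(T,T+1)$ with $\delta_2^l/\delta_1^l\le1+o(1)$. The left side is then at most $o(1)$. Since $\alpha_1>\alpha_2$ and $\varepsilon_i>0$, we conclude that $\sum\varepsilon_i\to0$ on every window.

Now (4) gives $\Gamma_j^l/\Gamma_j^k=1+o(1)$. In particular, $\delta_j^k/\delta_1^k=\Gamma_j^k/\Gamma_1^k$ is independent of $k$ up to a factor $1+o(1)$. By (2), it tends to $1$. Set
$$\Gamma=\Gamma_1^{n(0)},\qquad g(z)=\Gamma^{-1/2}\frac{\omega_{n(0)}(0)}{\omega_{n(0)}(z)},\qquad c_k=\Gamma^{-1/2}\omega_k(0).$$
Then $g$ is a gauge, positive on the real axis, and we have proved
$$g(z)p_k(z)=c_k\big(\mathrm{Ai}(z-\tau_k)+o(1)\big),\qquad a_kc_kc_{k-1}\delta_j^k=1+o(1).\tag{5}$$

**Step 4: the kernel at one index in each window.** Fix $s<t<z_0$. By telescoping, (5) and (2),
$$\lim_N\sum_{k\in W(s,t)}H_k(z_0)=\int_s^t\Phi(z_0-\tau)\,d\tau=\lim_N\sum_{k\in W(s,t)}\delta_1^k\,\Phi(z_0-\tau_k).$$
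So there is $k=k_N\in W(s,t)$ with
$$H_k(z_0)/\delta_1^k\le\Phi(z_0-\tau_k)+o(1).\tag{6}$$

Consider any subsequence on which $\tau_k\to\tau$. The $j$th term of $H_k(z)/\delta_1^k$ in (1) tends to $(z-\tau-\alpha_j)^{-2}$. All terms are positive at $z_0$, so (6) shows that the terms $j>m$ contribute there at most $\sum_{j>m}(z_0-\tau-\alpha_j)^{-2}+o(1)$. For large $m$, twice this quantity bounds their contribution on any given compact set. Thus
$$H_k(z)/\delta_1^k\to\Phi(z-\tau)$$
locally uniformly away from the points $\tau+\alpha_j$.

The Christoffel–Darboux formula can be written as
$$K_k(z,w)=a_kp_{k-1}(z)p_k(w)\,\frac{\exp\big(\int_w^zH_k\big)-1}{z-w}.$$
With (5) and $\delta_1^k\to0$, it yields
$$g(z)g(w)K_k(z,w)\to \frac{\mathrm{Ai}(z-\tau)\mathrm{Ai}(w-\tau)}{z-w}\int_w^z\Phi(\zeta-\tau)\,d\zeta=\mathbb A_\tau(z,w).$$
This is uniform for $z$ and $w$ on two distinct circles centred at $0$ that avoid the points $\tau+\alpha_j$. By the maximum principle it is locally uniform in $\mathbb C^2$. Hence $g(z)g(w)K_k(z,w)-\mathbb A_{\tau_k}(z,w)\to0$ along the whole sequence.

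**Step 5: the kernel at $n(t)$.** Choose such indices $k\in W(t-\eta,t)$ and $l\in W(t,t+\eta)$. By Cauchy–Schwarz,
$$|(K_{n(t)}-K_k)(z,w)|^2\le(K_l-K_k)(z,\bar z)\,(K_l-K_k)(w,\bar w).$$
After multiplication by $|g(z)g(w)|^2$, the right side is $O(\eta^2)+o(1)$. Letting $\eta\to0$ proves (K). ∎

## 3. From the kernel to zeros and particles

Assume (K). Fix $t$, and write $n=n(t)$ and $m=n(t+1)$. Choose $x_0>t+1$ which eventually exceeds $x_1^m$. For $x\ge x_0$, formula (1) shows that
$$\phi_k(x):=p_k(x)/p_k(x_0)\quad\text{is positive and nondecreasing in }k\le m.\tag{7}$$

### (K) implies (Z)

For $s<s'\le t+1$, the quotient
$$\frac{(K_{n(s')}-K_{n(s)})(x,x_0)}{(K_{n(s')}-K_{n(s)})(x_0,x_0)}$$
is a weighted mean of the $\phi_k(x)$ with $n(s)\le k<n(s')$. By (7), the choices $(s,s')=(t-\eta,t)$ and $(t,t+\eta)$ bound $\phi_n(x)$ from below and above. Apply (K) and let $\eta\to0$. This gives
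$$F_N(x):=\frac{g(x)p_n(x)}{g(x_0)p_n(x_0)}\to\frac{\mathrm{Ai}(x-t)}{\mathrm{Ai}(x_0-t)}\qquad(x\ge x_0).$$

The function $F_N$ lies in the span of $gp_n$ and $gp_{n-1}$. So does $z\mapsto(z-y)g(z)g(y)K_n(z,y)$, for every $y$. For two suitable values of $y$, the latter functions converge locally uniformly to a basis of the span of $\mathrm{Ai}(z-t)$ and $\mathrm{Ai}'(z-t)$. That basis is linearly independent on $[x_0,\infty)$, so the coordinates of $F_N$ converge.

Thus $F_N$ converges locally uniformly in $\mathbb C$. Since $p_n$ has no zeros beyond $x_0$, Hurwitz's theorem gives (Z). ∎

### (K) implies (P)

**Step 1: $g^{-2}\mu\to dx$.** The space $\mathcal H_t=\{\hat\varphi:\varphi\in L^2(-\infty,t)\}\subset L^2(dx)$ has reproducing kernel $\mathbb A_t$. Finite sums $\sum\kappa_i\mathbb A_t(\cdot,y_i)$ with real $y_i$ are dense in it. Comparing them with the polynomials $\sum\kappa_ig(y_i)K_n(\cdot,y_i)$ gives two facts.

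1. For every $F\in\mathcal H_t$ there are $f_N\in\Pi_n$ with $gf_N\to F$ locally uniformly and $\|f_N\|\to\|F\|$. This holds for the finite sums by (K), and in general by a diagonal argument.
2. If $f_N\in\Pi_n$ and $gf_N\to F\in\mathcal H_t$ pointwise on $\mathbb R$, then $\liminf\|f_N\|\ge\|F\|$. This follows by taking inner products with the finite sums.

By fact 1, the measures $g^{-2}\mu$ are locally bounded. Pass to a subsequence on which they converge vaguely to a measure $\nu$. Fact 1 also gives $\int|F|^2d\nu\le\|F\|^2$ for $F\in\mathcal H_t$.

Let $\mathcal D=\{\hat\varphi:\varphi\in C_c^\infty\}$. This space is invariant under multiplication by $x$. Take $F\in\mathcal D\cap\mathcal H_t$, and let $h_N$ be the polynomials given by fact 1 for $(x-i)F\in\mathcal H_t$. By subtracting a multiple of $K_n(\cdot,-i)$ of norm $o(1)$, we can arrange that $h_N(i)=0$. Then $f_N=h_N/(x-i)\in\Pi_n$ satisfies
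$$gf_N\to F\ \text{locally uniformly on }\mathbb R,\qquad\int_{|x|>R}|f_N|^2d\mu\le C/R^2.$$
Hence $\|f_N\|^2\to\int|F|^2d\nu$, and fact 2 gives $\int|F|^2d\nu\ge\|F\|^2$. Since $t$ is arbitrary, the inner products of $L^2(\nu)$ and $L^2(dx)$ agree on $\mathcal D$.

Let $F\in\mathcal D$ and $z\notin\mathbb R$. By essential self-adjointness, there are $G_k\in\mathcal D$ with $(x-z)G_k\to F$ in $L^2(dx)$, and therefore also in $L^2(\nu)$. So $G_k\to F/(x-z)$ in both spaces. Taking inner products with $F$ shows that $|F|^2d\nu$ and $|F|^2dx$ have the same Stieltjes transform. The functions in $\mathcal D$ have no common zero, so $\nu=dx$.

**Step 2: the right tail.** For $x\ge x_0$, (7) gives
$$K_n(x,x)\le\phi_n(x)^2K_n(x_0,x_0),\qquad K_m(x,x_0)\ge\phi_n(x)(K_m-K_n)(x_0,x_0).$$
Hence $K_n(x,x)\le Cg(x_0)^2K_m(x,x_0)^2$, with $C$ independent of $x$ and $N$.

The measures $g(x_0)^2K_m(x,x_0)^2d\mu(x)$ converge vaguely to $\mathbb A_{t+1}(x,x_0)^2dx$. Their total masses $g(x_0)^2K_m(x_0,x_0)$ converge to its total mass $\mathbb A_{t+1}(x_0,x_0)$. They are therefore tight, and
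$$\lim_{R\to\infty}\limsup_N\int_R^\infty K_n(x,x)\,d\mu(x)=0.\tag{8}$$

**Step 3: the point process.** For $\chi\in C_c(\mathbb R)$ with $0\le\chi\le1$,
$$\mathbb E\prod_i(1-\chi(\lambda_i^n))=\sum_{k\ge0}\frac{(-1)^k}{k!}\int\det[K_n(y_i,y_j)]_{i,j\le k}\prod_{i\le k}\chi(y_i)\,d\mu(y_i).$$
Each term converges to its counterpart for $\mathbb A_t$, by (K) and Step 1. Hadamard's inequality bounds the $k$th term by $C^k/k!$. So the point processes converge in distribution in the vague topology. By (8), no particle escapes to $+\infty$, and (P) follows. ∎

## 4. From particles to the kernel: (P) implies (K)

Assume (P), fix $t$, and write $n=n(t)$. The number of particles in $[R,\infty)$ converges in distribution. It is a sum of independent Bernoulli variables, so its variance is at most its mean. Tightness therefore bounds its mean, and then all its moments. It follows that the first two correlation measures converge, and so
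$$K_n(x,x)\,d\mu\to\mathbb A_t(x,x)\,dx,\qquad K_n(x,y)^2\,d\mu(x)\,d\mu(y)\to\mathbb A_t(x,y)^2dx\,dy.\tag{9}$$
The first limit holds weakly on each half-line $[R,\infty)$, and the second holds vaguely.

**Step 1: a matrix-valued measure.** Put $v(z)=(\mathrm{Ai}(z-t),\mathrm{Ai}'(z-t))^T$ and $v_N=\sqrt{a_n}\,(p_n,p_{n-1})^T$. We allow ourselves to multiply $v_N$ by constant real matrices of determinant $\pm1$. Then $v_N$ never vanishes, and
$$K_n(z,w)=\pm\frac{\det(v_N(z),v_N(w))}{z-w},\qquad\mathbb A_t(z,w)=\frac{\det(v(z),v(w))}{z-w}.$$
For real $f\in C_c(\mathbb R)$, let
$$\Sigma_N(f)=\int fv_Nv_N^T\,d\mu,\qquad \Sigma(f)=\int fvv^T\,dx.$$
On real symmetric $2\times2$ matrices, consider the nondegenerate form
$$[X,Y]=X_{11}Y_{22}+X_{22}Y_{11}-2X_{12}Y_{12}.$$
It satisfies $[uu^T,ww^T]=\det(u,w)^2$ and $[X,X]=2\det X$. So (9) gives
$$[\Sigma_N(f),\Sigma_N(h)]\to[\Sigma(f),\Sigma(h)].\tag{10}$$

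Fix a nonzero $f_0\ge0$ in $C_c(\mathbb R)$. Then $\Sigma(f_0)$ is positive definite, and $\det\Sigma_N(f_0)\to\det\Sigma(f_0)$. We can therefore normalize $v_N$ so that $\Sigma_N(f_0)\to\Sigma(f_0)$. Now $[\Sigma_N(f_0),X]\ge c\operatorname{tr}X$ for all $X\ge0$. The reproducing property then gives
$$\int\frac{|v_N(y)|^2}{1+y^2}\,d\mu(y)\le C\iint f_0(x)K_n(x,y)^2d\mu(x)\,d\mu(y)=C\int f_0(x)K_n(x,x)\,d\mu\le C'.\tag{11}$$

Let $\Sigma'$ be a vague limit point of $\Sigma_N$. The matrices $\Sigma(f)$ span all symmetric matrices, since $\mathrm{Ai}'/\mathrm{Ai}$ is not constant. By (10), $\Sigma'$ is the image of $\Sigma$ under a linear isometry of $[\,\cdot,\cdot\,]$ that fixes $\Sigma(f_0)$.

Such isometries have the form $X\mapsto SXS^T$, with $S$ in a fixed conjugate of $O(2)$. To see this, reduce to the case where $\Sigma(f_0)$ is scalar. The isometry is then a rotation or reflection of the plane of traceless matrices.

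Thus $\Sigma_N$ approaches the orbit of $\Sigma$ under this compact group. After one more normalization of $v_N$, which preserves (11), we have
$$v_Nv_N^T\,d\mu\to vv^T\,dx\quad\text{vaguely}.\tag{12}$$

**Step 2: locally uniform convergence.** Let $z_N\to x\in\mathbb R$, with $z_N$ complex. Suppose $v_N(z_N)/|v_N(z_N)|\to\mathbf e$ along a subsequence, and put $f_N=K_n(z_N,\cdot)/|v_N(z_N)|$.

By (9), there is an open interval $I\ni x$ with $\int_IK_n(y,y)\,d\mu\le\frac12$ for large $N$. Since $|f_N(y)|^2\le K_n(y,y)\|f_N\|^2$, we get from (11) that
$$\|f_N\|^2\le2\int_{I^c}|f_N|^2d\mu\le C.$$
Applying (12) on compact sets avoiding $x$ gives
$$\int\frac{|\det(\mathbf e,v(y))|^2}{(x-y)^2}\,dy<\infty.$$
This forces $\mathbf e$ to be parallel to $v(x)$.

Let $\psi_N$ and $\psi$ be the quotients of the two components of $v_N$ and $v$. We have shown that $\psi_N(z_N)\to\psi(x)$ on the Riemann sphere whenever $z_N\to x\in\mathbb R$. Hence $(\psi_N)$ is a normal family near each real point. Off the real axis $\psi_N$ omits all real values, because $K_n(z,\bar z)>0$, so the family is normal there too. By the identity theorem, $\psi_N\to\psi$ locally uniformly in $\mathbb C$, in the spherical metric.

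The entire vector $\tilde v(z)=\pi(\mathrm{Bi}'(z-t),-\mathrm{Bi}(z-t))^T$ satisfies $\tilde v^Tv=1$. Therefore $g_t=1/(\tilde v^Tv_N)$ is a gauge, and $g_tv_N\to v$ locally uniformly. It follows that
$$g_t(z)g_t(w)K_{n(t)}(z,w)\to\mathbb A_t(z,w),$$
where positivity on the diagonal fixes the sign. By (12), also $g_t^{-2}\mu\to dx$.

For $s<t$, the inequality $K_{n(s)}(z,\bar z)\le K_{n(t)}(z,\bar z)$ shows that $g_t/g_s$ is locally bounded. Both $g_s^{-2}\mu$ and $g_t^{-2}\mu$ tend to $dx$, so every limit point of $g_t/g_s$ is the constant $1$ or $-1$. Hence the single gauge $g=g_0$ works for all $t$.

It remains to bound $x_1^n$. This needs an argument, because a very small mass far to the right could produce a zero without being likely to carry a particle.

**Step 3: growth of the kernel in the imaginary direction.** Let $l=n(t+1)$ and $m=n(t+2)$. By (9), we can fix $R>t+2$ with
$$\int_R^\infty K_m(x,x)\,d\mu\le\tfrac12\quad\text{for large }N.\tag{13}$$
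We choose $R$ outside the countable set of zeros of all the $p_k$, for all $N$. We claim that, with $C$ independent of $N$ and $y$,
$$\frac{K_n(z,\bar z)}{K_m(z,\bar z)}\le\frac C{(1+y^2)^2},\qquad z=R+iy,\quad y\ne0.\tag{14}$$

Put $D_k(z)=(z-R)K_k(z,R)$. Let $\tilde J$ be $J_m$ with $a_mp_m(R)/p_{m-1}(R)$ added to its last diagonal entry. Its characteristic polynomial is a multiple of $D_m$.

Let $q_k(z)$ solve the three-term recurrence backwards from the constant values $q_m=p_m(R)$ and $q_{m-1}=p_{m-1}(R)$. Then $q_k(R)=p_k(R)$. Also, $q_k$ is a multiple of the characteristic polynomial of the block of $\tilde J$ with indices $k+1,\dots,m-1$, so its zeros are real. The Green function formula is
$$\big((z-\tilde J)^{-1}\big)_{ik}=p_i(z)q_k(z)/D_m(z)\qquad(i\le k).$$
The block $i<n\le k<l$ of this matrix has rank one and norm at most $1/|y|$. Therefore
$$K_n(z,\bar z)\sum_{n\le k<l}|q_k(z)|^2\le|K_m(z,R)|^2\le K_m(z,\bar z)K_m(R,R).\tag{15}$$

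Let $\#(f)$ be the number of zeros of $f$ in $[R-L,R+L]$. Deleting a row and the matching column of a symmetric matrix, or making a symmetric rank-one perturbation, changes the number of eigenvalues in an interval by at most one. Hence, for $n\le k<l$,
$$\#(q_k)\ge \#(D_m)-\#(p_k)-1\ge \#(D_m)-\#(p_l)-2\ge \#(D_m)-\#(D_l)-3.$$
By Step 2, $g(R)g(z)D_{n(s)}(z)\to(z-R)\mathbb A_s(z,R)$. The zeros of this limit interlace those of $\mathrm{Ai}(z-s)$, since $\mathrm{Ai}'/\mathrm{Ai}$ decreases between its poles. So it has $\frac2{3\pi}(L-R+s)^{3/2}+O(1)$ zeros in the interval. The difference between the counts for $s=t+2$ and $s=t+1$ tends to infinity with $L$.

By Hurwitz's theorem we can thus fix $L$ so that $\#(q_k)\ge2$ for all large $N$ and all $n\le k<l$. Since $q_k$ has only real zeros,
$$|q_k(R+iy)|^2\ge p_k(R)^2(1+y^2/L^2)^2.$$
Step 2 also gives $\sum_{n\le k<l}p_k(R)^2\ge cK_m(R,R)$. Substituting these two bounds in (15) proves (14).

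**Step 4: the largest zero.** Let $Q$ be the orthogonal projection of $L^2(\mu)$ onto $\Pi_m^\perp$. Let $f\in\Pi_n$ be real, with $\|f\|=1$. For $z=R+iy$, put $h=K_m(\cdot,\bar z)/K_m(z,\bar z)$. Then $(f-f(z)h)/(x-z)\in\Pi_m$, so (14) gives
$$\Big\|Q\frac f{x-z}\Big\|\le\frac{|f(z)|\,\|h\|}{|y|}\le\frac C{|y|(1+y^2)}.$$
Now use the identity
$$|x-R|=\frac2\pi\int_0^\infty\Big(1-y\operatorname{Im}\frac1{x-R-iy}\Big)dy.$$
After multiplication by $f$, the truncated integrals converge in $L^2(\mu)$ by dominated convergence. Since $Qf=0$, we obtain $\|Q(|x-R|f)\|\le C$. Also $(x-R)f\in\Pi_m$. So $F=(x-R)_+f$ satisfies $\|QF\|\le C$.

The function $F$ is supported in $[R,\infty)$. By (13) and Cauchy–Schwarz, $\|(1-Q)F\|^2\le\frac12\|F\|^2$. Hence $\|F\|\le C'$, and
$$x_1^n=\max_f\int xf^2d\mu\le R+C'.$$
This proves (K) and completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

### Sufficiency

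Assume (R) and (C). Fix $t$ and put $n=n(t)$. For a real vector $f=(f_0,\dots,f_{n-1})$, with $f_n=0$,
$$\langle(t-J_n)f,f\rangle=\sum_{k=1}^na_k(f_k-f_{k-1})^2+\sum_{k<n}(t-e_k)f_k^2.\tag{16}$$
Write $s=(n-k)/\ell$ and $f_k=\ell^{-1/2}F(s)$. By (R), $t-e_k=s+o(1)$ for bounded $s$. We compare (16) with the form
$$\mathcal Q(F)=\int_0^\infty(F'^2+sF^2)\,ds,\qquad F(0)=0,$$
whose eigenvalues are the numbers $-\alpha_j$.

Sampling functions in $C_c^\infty(0,\infty)$ and applying the min–max principle gives $\limsup(t-x_j^n)\le-\alpha_j$.

For the reverse inequality, pass to a subsequence on which $t-x_j^n$ tends to its lower limit. Take orthonormal eigenvectors for the lowest $j$ eigenvalues of $t-J_n$. By (R) and (C), the potential $t-e_k$ is bounded below and is uniformly large for large $s$. So (16) shows that these vectors have uniformly small tails, and that their piecewise linear interpolants $F$ are bounded in $H^1$ on bounded intervals.

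A further subsequence converges locally uniformly to $j$ orthonormal functions vanishing at $0$. By weak lower semicontinuity, $\mathcal Q(F)\le\liminf(t-x_j^n)$ for every unit vector $F$ in their span. Min–max gives $-\alpha_j\le\liminf(t-x_j^n)$.

This proves (Z), and Theorem 1 gives part (a). For monotone coefficients $e_k$ is nondecreasing, so (R) implies (C). This gives sufficiency in part (b).

### Necessity

Assume (Z), and let $a_k$ and $b_k$ be nondecreasing. We use the notation of Section 2. Fix an arbitrary $T>0$ and $x_0>T$, and consider windows ending before time $T$. By (5),
$$y_k:=g(x_0)p_k(x_0)=c_k\,\mathrm{Ai}(x_0-\tau_k)(1+o(1)).$$
Comparing this with the limit of $g(x_0)^2K_{n(t)}(x_0,x_0)$ on a fine grid of times gives
$$c_k=o(1),\qquad\sum_{k<i\le l}c_i^2=\tau_l-\tau_k+o(1).\tag{17}$$

*A Turán inequality.* The positive ratios $\theta_k=y_k/y_{k-1}$, for $1\le k\le n(T)$, satisfy
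$$\theta_1=\frac{x_0-b_0}{a_1},\qquad\theta_{k+1}=\frac{x_0-b_k-a_k/\theta_k}{a_{k+1}}.$$
By induction they are nonincreasing. This is the Turán inequality $y_k^2\ge y_{k-1}y_{k+1}$ beyond the largest zero, as in [K].

Consequently, if $\theta_k>1$ then $\sum_{i<k}y_i^2\le y_k^2/(\theta_k^2-1)$. If $\theta_k<1$ then $\sum_{k\le i\le n(T)}y_i^2\le y_k^2/(1-\theta_k^2)$. For $k$ in a window, both sums are bounded below by (17). Hence $\theta_k=1+O(c_k^2)$. Summing logarithms and using (17) again gives
$$|\log(c_l/c_k)|\le C|\tau_l-\tau_k|+o(1).\tag{18}$$

*Orders of magnitude.* Put $\Lambda=c_{n(0)}^{-2}\to\infty$. By (17) and (18), $c_k^2\asymp1/\Lambda$, and each window has $\asymp\Lambda$ elements. By (5) and (2), $\sum1/a_k\asymp1/\Lambda$ on each window. Monotonicity and comparison with the two neighbouring windows give $a_k\asymp\Lambda^2$. In particular, $\ell\asymp\Lambda\to\infty$.

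Write the recurrence as
$$(x_0-e_k)y_k=a_{k+1}(y_{k+1}-y_k)-a_k(y_k-y_{k-1}).\tag{19}$$
Summed over a window, the right side telescopes to $O(\Lambda^{1/2})$, while $\sum y_k\asymp\Lambda^{1/2}$. So a weighted mean of $e_k$ is bounded on each window. By monotonicity, $e_k$ itself is bounded on each window. Since $0\le a_l-a_k\le e_l-e_k$ for $k<l$, we obtain $a_k=\ell^2+O(1)$.

*The clock.* Now (5) and (18) give
$$\delta_1^k/c_k^2=(1+o(1))(\ell c_k^2)^{-2}.$$
On a window of time length $\eta$, the right side varies by a factor $1+O(\eta)+o(1)$. The mean of the left side with weights $c_k^2$ tends to $1$, by (2) and (17). Letting $\eta\to0$, we find $\ell c_k^2\to1$ and $\ell\delta_1^k\to1$ uniformly on windows. Therefore $\tau_k=u_k+o(1)$ and $n(t)=n(0)+(t+o(1))\ell$.

*The potential.* Take $\chi\in C_c^\infty(-\infty,T)$. Multiply (19) by $\ell^{-1/2}\chi(u_k)$ and sum by parts twice. The total variation of $a_k$ on a window is $O(1)$, so
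$$\frac1\ell\sum_k\chi(u_k)(x_0-e_k)\mathrm{Ai}(x_0-u_k)\to\int\chi''(u)\mathrm{Ai}(x_0-u)\,du=\int\chi(u)(x_0-u)\mathrm{Ai}(x_0-u)\,du.$$
Since $\mathrm{Ai}(x_0-u)>0$ for $u<T$, every Helly limit of the monotone step functions $u_k\mapsto e_k$ equals $u$. By monotonicity, the convergence is locally uniform. As $T$ was arbitrary, (R) holds. ∎

## 6. Proofs of the corollaries

The change of variable $x\mapsto(x-E_N)/\sigma_N$ replaces $a_k$ by $a_k/\sigma_N$ and $e_k$ by $(e_k-E_N)/\sigma_N$. For Corollaries 3 and 4, take $\ell=\sqrt{a_N/\sigma_N}$ and $n(t)=\max(1,N+\lfloor t\ell\rfloor)$. By Theorem 2(a), it suffices to check (R) and (C). Below, $a_k$ and $e_k$ denote the unscaled quantities.

**Corollary 3.** Put $E(x)=2x^r+\gamma x^s$ and $q=\max(r,s)$. Then
$$E'(x)\sim d\,x^{q-1},\qquad e_k=E(k)+o(k^{r-\rho}),\qquad\ell\sim d^{-1/3}N^{\rho/2}.$$
Since $q-1=r-\frac32\rho$, we have $\ell E'(N)\sim\sigma_N$. Also $\ell\to\infty$ and $\ell=o(N)$. This gives (R).

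The function $E$ is eventually increasing. So for $N/2\le k\le N-L\ell$,
$$e_k-E_N\le E(N-L\ell)-E(N)+o(\sigma_N)=-(L+o(1))\sigma_N.$$
For $k<N/2$ we have $e_k\le(2^{-q}+o(1))E_N$, and $E_N/\sigma_N\to\infty$. This gives (C). ∎

**Corollary 4.** Here $\ell\sim(a(1)N/E'(1))^{1/3}$ and $\ell E'(1)/N\sim\sigma_N$. For $k/N$ near $1$ we have $e_k=E(k/N)+o(\sigma_N)$, and $E$ is increasing there. For the remaining $k<N$ we have $e_k\le E(1)-c$, for some $c>0$. These estimates give (R) and (C). ∎

**Corollary 5.** By Theorem 1, $\mu_N$ satisfies (Z). Since $\|\tilde J_{n(t)}-J_{n(t)}\|\to0$, Weyl's inequality shows that $\tilde\mu_N$ satisfies (Z). By Theorem 1 again, it satisfies (P). ∎
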